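# On the absence of events in closed systems of atoms and light

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ETH approach to quantum mechanics, randomness originates in "events", which are read off from the restriction of the state to the algebra of future observables. The quantum jumps of a radiating atom have been derived in this way in the limit of infinite speed of light. We study finitely many static atoms coupled, with arbitrary strength, to the quantized electromagnetic field, keeping the speed of light finite. We show that the future algebras strictly decrease, as the approach requires. We then prove that no event occurs in the bounded-energy states describing spontaneous emission or fluorescence, except possibly on finitely many spatial lines, and that a generic state has no event at any point of space-time. The proof rests on an exact golden rule for the modular operator of an excited state.

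## 1. Introduction

An excited atom in an otherwise empty laboratory emits a photon at a moment that nobody can predict. The atom and its radiation form a closed system, so one would like to account for this randomness without appealing to an outside observer. Faupin, Fröhlich and Schubnel [FFS] showed that closed systems make sense in quantum mechanics, and argued that an initial state and a unitary time evolution do not determine the outcome of an experiment. What, then, singles out the alternatives among which chance decides? The *ETH approach* ("events, trees, histories") of Fröhlich and his collaborators [FS, BFS, Fr, FP1] offers a precise answer. In this paper we test that answer on atoms and light of finite speed. We find that its algebraic premise holds, but that the events it is meant to produce do not occur.

We recall the proposal in the form given in [Fr]. With a space-time point $z$ one associates the von Neumann algebra $\mathcal E_z$ of observables in the future of $z$. Since radiation escapes, one expects the *Principle of Diminishing Potentialities*,
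$$\mathcal E_{z'}\subsetneq\mathcal E_z\qquad\text{if } z' \text{ lies in the future of } z. \tag{1.1}$$
A pure state $\Psi$ then restricts to a mixed state on $\mathcal E_z$. Its *centralizer* is
$$\mathcal C_\Psi(\mathcal E_z)=\{b\in\mathcal E_z:\ \langle\Psi,[b,c]\Psi\rangle=0\ \text{ for all } c\in\mathcal E_z\}. \tag{1.2}$$
An *event* occurs at $z$ if the center of this algebra is generated by a partition of unity with at least two members of non-zero probability. The state then collapses onto one of them, according to Born's rule. In the absence of events, the evolution is unitary.

For heavy atoms and speed of light $c=\infty$, this scheme has been worked out in [FP1, FGP, FP2]. There the algebras are of type I, events are spectral projections of density matrices, and one obtains a theory of quantum jumps. The Hamiltonian is, however, not bounded below. For finite $c$ the algebras are of type III$_1$ and there are no reduced density matrices. This case is left open in [FP2]. The need to determine the centralizer of the full correlated state is also pointed out, for a related model, in [Si].

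We study the dipole model of [FFS], with any finite number of atoms, each of infinite mass, and with a form factor of compact support in position space. The atoms may include a detector. We prove three statements, all at arbitrary coupling.

1. The principle (1.1) holds (Theorem 2.1).
2. In states of bounded energy whose radiation comes from finitely many dipole sources, no event occurs at any time, under a mild condition on the position of $z$ (Theorem 2.2).
3. A generic state has no event anywhere in space-time (Theorem 2.3).

Thus, for these states, the quantum jumps found at $c=\infty$ do not survive at finite $c$.

The closest earlier results concern the centralizer of a single algebra. The vacuum has trivial centralizer on wedge and light-cone algebras [Dr, Lo]. Clifton [Cl] introduced the center of the centralizer in the modal interpretation of quantum field theory. He observed that states with trivial centralizer are dense, and noted that this does not make them typical; see also [ER]. Marrakchi and Vaes [MV] proved that they form a dense $G_\delta$ on a fixed type III$_1$ factor. These results do not decide the question for a given state of a radiating atom, nor for the uncountably many algebras $\mathcal E_z$ at once.

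Our method can be summarized as follows. An element of the centralizer gives an eigenvector of the modular operator of $\Psi$, and its eigenvalue is embedded in continuous spectrum. We derive an exact "golden rule" that such an eigenvector must satisfy, and show that dipole radiation is incompatible with it. The idea is borrowed from the use of pull-through formulas and of Fermi's golden rule for Hamiltonians and Liouvilleans; see, e.g., [BaFS, JP]. Here it is applied to a modular operator that is not known explicitly.

The model and the results are described in Section 2, and the proofs are given in Section 3. Four auxiliary lemmas are proved in the appendix.

## 2. Summary and interpretation of main results

### 2.1. The model

We set $\hbar=c=1$. The system consists of matter, $P$, and the electromagnetic field, $E$. Its Hilbert space is $\mathcal H=\mathcal H_P\otimes\mathcal H_E$, where $\mathcal H_P$ is separable and $\mathcal H_E$ is the symmetric Fock space over
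$$\mathfrak h=L^2(\mathbb R_+,d\omega;\mathfrak k).$$
Here $k=\omega n$, $n\in S^2$, is the photon momentum, and $\mathfrak k$ is the space of square-integrable complex tangent vector fields on $S^2$. We write $\phi(f)=a^*(f)+a(f)$, $W(f)=e^{i\phi(f)}$, $H_E=d\Gamma(\omega)$ and $N=d\Gamma(1)$. The vacuum is $\Omega$.

Let $\varrho\ne0$ be a real, smooth, radial function supported in $\{|x|\le r_0\}$. Its Fourier transform $\hat\varrho(\omega)$ is real, decays rapidly and has isolated zeros. For $y\in\mathbb R^3$, let $g_y$ be the triple of one-photon vectors
$$g_{y,\alpha}(\omega,n)=i\,\omega^{3/2}\hat\varrho(\omega)\,e^{-i\omega n\cdot y}\,\Pi_ne_\alpha,\qquad\alpha=1,2,3, \tag{2.1}$$
where $\Pi_n$ projects onto $n^\perp$. Up to a constant, $\phi(g_y)$ is the electric field averaged with $\varrho(\cdot-y)$.

The atoms sit at distinct points $y_1,\dots,y_{l_0}$. The Hamiltonian is
$$H=H_0+V,\qquad H_0=H_P+H_E,\qquad V=\sum_{l=1}^{l_0}d_l\cdot\phi(g_{y_l}). \tag{2.2}$$
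Here $H_P$ is any self-adjoint operator on $\mathcal H_P$ that is bounded below; it may contain interactions between the atoms. The dipole moments $d_l$ are arbitrary triples of bounded self-adjoint operators on $\mathcal H_P$. By Kato–Rellich, $H$ is self-adjoint on $\mathcal D(H_0)$ and bounded below. A vector has *bounded energy* if its spectral measure for $H$ has compact support.

Let $V_\pm(z)$ be the open forward and backward light cones with apex $z=(t,x)$. Let $\mathfrak A(O)$ be the von Neumann algebra of the free Maxwell field in a region $O$. At all times
$$T\ge T_z:=t+\max_{l\le l_0}|y_l-x|+r_0+1,$$
the atoms are inside $V_+(z)$. For such $T$ we set
$$\mathcal E_z=U(T)\big(\mathcal B(\mathcal H_P)\otimes\mathfrak A(V_+(z))\big)U(T)^*,\qquad U(T)=e^{iTH}e^{-iTH_0}. \tag{2.3}$$
This is the prescription of [FGP], with the light-cone algebra in place of its $c=\infty$ limit. By Theorem 2.1, it does not depend on $T$. Hence $\mathcal E_z$ contains the Heisenberg observables of matter and field localized in $V_+(z)$ at any time $T\ge T_z$.

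We say that $\Psi$ **branches at** $z$ if $\mathcal C_\Psi(\mathcal E_z)$ contains a projection $p$ with $0\ne p\Psi\ne\Psi$. Branching is necessary for an event, since we do not require $p$ to lie in the center.

### 2.2. Assumptions

We consider states with two properties: all photons stem from finitely many dipole sources, namely the atoms and possibly some antennas, and the energy is bounded.

To state this precisely, let $y_1,\dots,y_{l_1}$, $l_1\ge l_0$, be distinct *source points*. The first $l_0$ are the atoms, and we put $d_l=0$ for $l>l_0$. Let $g_{l,\tau}=e^{i\tau\omega}g_{y_l}$.

**(A1)** (*Dipole radiation*) $\Psi_0\in\mathcal D(N^{1/2})$, and there are functions $\Theta^0_l\in L^1(\mathbb R;\mathcal H^3)$ such that
$$a(f)\Psi_0=\sum_{l=1}^{l_1}\int\langle f,g_{l,\tau}\rangle\cdot\Theta^0_l(\tau)\,d\tau\qquad\text{for all } f\in\mathfrak h. \tag{2.4}$$

**(A2)** (*Bounded energy*) $\Psi=\chi(H)\Psi_0\neq0$ for some $\chi\in C_0^\infty(\mathbb R;\mathbb C)$.

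We say that $\Psi_0$ *contains a pulse from* $y_m$ if $m>l_0$ and $\Theta^0_m(\tau)=\theta(\tau)\Psi_0$, where $\theta\in L^1(\mathbb R;\mathbb C^3)$ is non-zero and compactly supported.

A source point $y_m$ is *resolved from* $x\in\mathbb R^3$ if $y_m\ne x$ and no other source point, except possibly $x$ itself, lies on the line through $x$ and $y_m$.

**Remarks.** Assumption (A1) holds for $v\otimes\Omega$, $v\in\mathcal H_P$, with $\Theta^0_l=0$. It is preserved by linear combinations, by bounded operators on $\mathcal H_P$, and by the time evolution (see Section A.2).

It is also preserved by $W(h)$ with $h=\int\theta(\tau)\cdot g_{m,\tau}\,d\tau$, because $a(f)W(h)=W(h)\big(a(f)+i\langle f,h\rangle\big)$. If $y_m$ is a new source point, this operation creates a pulse from $y_m$, and pulses already present remain pulses.

The energy cutoff in (A2) may be arbitrarily high.

### 2.3. Main results

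**Theorem 2.1** (Diminishing potentialities). *The algebra (2.3) is independent of $T\ge T_z$, and $e^{isH}\mathcal E_{(t,x)}e^{-isH}=\mathcal E_{(t+s,x)}$. If $z'\in V_+(z)$, then $\mathcal E_{z'}\subsetneq\mathcal E_z$, and $\mathcal E_{z'}'\cap\mathcal E_z$ contains a copy of $\mathfrak A(V_+(z)\cap V_-(z'))$.*

**Theorem 2.2** (No events). *Assume (A1) and (A2), and let $x\in\mathbb R^3$. Suppose that either*

*(a) every source point is resolved from $x$, or*

*(b) $\Psi_0$ contains a pulse from a point that is resolved from $x$.*

*Then $\Psi$ does not branch at $(t,x)$, for any $t\in\mathbb R$.*

**Theorem 2.3** (Generic states). *For every choice of $H_P$, $d_l$ and $y_1,\dots,y_{l_0}$, the unit vectors that do not branch at any $z\in\mathbb R^4$ form a dense $G_\delta$ in the unit sphere of $\mathcal H$. The same holds in the unit sphere of $\operatorname{Ran}1_{(-\infty,\varepsilon)}(H)$, for every $\varepsilon>\inf\operatorname{spec}H$.*

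Under the hypotheses of Theorem 2.2, the collapse postulate never changes the state along the world line $\{(t,x):t\in\mathbb R\}$, however time is discretized. The tree of histories has a single branch. For the states of Theorem 2.3, this is true along every world line.

**Remarks.** (1) Condition (a) excludes only finitely many lines, or one point if there is a single source. Condition (b) allows $x$ to be the position of an atom, and the pulse may be arbitrarily weak.

(2) Theorem 2.2 is not a consequence of the type of $\mathcal E_z$, and cannot be obtained by approximating the state in norm. If $\dim\mathcal H_P\geq2$, the product of a faithful density matrix with simple spectrum and the vacuum state features an event on $\mathcal B(\mathcal H_P)\otimes\mathfrak A(V_+(z))$. By the Connes–Størmer theorem [CS], its unitary conjugates are norm dense among the normal states. So states with events are dense, although they are not generic.

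(3) The proof uses the energy cutoff in an essential way. Theorem 2.2 makes no claim about the unfiltered vector $v\otimes\Omega$, about points $x$ satisfying neither (a) nor (b), or about approximate notions of an event.

### 2.4. A concrete example

Take one two-level atom at $y_1$, with $d_1$ proportional to the Pauli matrices, and let $\Psi_0$ be the excited atom in the photon vacuum. At $c=\infty$, the ensemble state on the future algebra is the product of a pure state and a density matrix with eigenvalues $e^{-\Gamma t}$ and $1-e^{-\Gamma t}$. Its two spectral projections are the alternatives "not yet decayed" and "decayed" [FGP].

At finite $c$, choose $\chi$ so that $\Psi=\chi(H)\Psi_0$ is as close to $\Psi_0$ as we please. Then $\Psi$ reproduces the expectation values of $\Psi_0$ to any desired accuracy, uniformly in time. Yet, by Theorem 2.2(a), no event occurs at any $(t,x)$ with $x\ne y_1$. If the atom is illuminated by a pulse, no event occurs at $x=y_1$ either, by (b). Surrounding the atom with a detector made of finitely many further atoms does not help: (a) still applies to almost every $x$.

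## 3. Proof of Theorems 2.1, 2.2 and 2.3

### 3.1. Plan of the proof

In Section 3.3 we describe the light-cone algebra by means of the Mellin transform and prove Theorem 2.1. Section 3.4 collects four lemmas.

A projection in the centralizer has a "double" in the commutant, and we must show that the two cannot agree on $\Psi$ unless they act trivially on it. In Section 3.5 we prove the golden rule: a certain emission amplitude, built from their difference, vanishes when the modular frequency of the photon equals that of the system. In Section 3.6 we use the dependence on the direction of emission to show that the amplitude vanishes at all frequencies. Theorems 2.2 and 2.3 are deduced in Sections 3.7 and 3.8.

### 3.2. Notations and conventions

Scalar products are antilinear in the first argument. We write $f_\tau=e^{i\tau\omega}f$ for $f\in\mathfrak h$, and $C(t)=e^{itH}Ce^{-itH}$ for operators and algebras. The Fourier transform of a function of time is $\hat F(\omega)=\int e^{i\omega\tau}F(\tau)\,d\tau$, in the sense of distributions.

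For a closed real subspace $K\subset\mathfrak h$, let $K'$ be its symplectic complement and $\mathcal R(K)=\{W(f):f\in K\}''$. By Araki's theorem [Ar], $\mathcal R(K)'=\mathcal R(K')$, and $\mathcal R(K)$ is a factor if $K\cap K'=\{0\}$.

From Tomita–Takesaki theory [BR] we use the following. If $\Psi$ is cyclic and separating for a von Neumann algebra, the closure of $b\Psi\mapsto b^*\Psi$ is $S=J\Delta^{1/2}$, with $J$ an antiunitary involution and $\Delta$ positive and injective. The corresponding operator for the commutant is $S^*=J\Delta^{-1/2}$.

### 3.3. The light-cone algebra

We have $\mathfrak A(V_+(0))=\mathcal R(K)$, where $K$ is the closed real span of the one-photon vectors of the fields smeared in $V_+(0)$. For real $\psi\in C_0^\infty(\mathbb R\times S^2;\mathbb R^3)$, tangent to $S^2$, put
$$f_\psi(\omega,n)=\omega^{1/2}\int e^{i\omega u}\psi(u,n)\,du .$$
The one-photon vector of a smeared field is of this form. Here $\psi$ is a $u$-derivative of a Radon transform of the test function, and $u=t-n\cdot x$. In particular, $\psi$ is supported in $\pm u>0$ if the test function is supported in $V_\pm(0)$.

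The Mellin transform
$$\tilde f(\sigma,n)=(2\pi)^{-1/2}\int_0^\infty\omega^{-1/2+i\sigma}f(\omega,n)\,d\omega$$
is unitary from $\mathfrak h$ onto $L^2(\mathbb R;\mathfrak k)$. Let $\delta$ be multiplication of $\tilde f$ by $e^{2\pi\sigma}$, and let $\mathsf jf=-\bar f$. Then $\widetilde{\mathsf jf}(\sigma)=-\overline{\tilde f(-\sigma)}$. Set $\mathsf s=\mathsf j\delta^{1/2}$, so that $\mathsf s^*=\mathsf j\delta^{-1/2}$.

The following facts are known [HL, LW]. We include the argument to fix the signs.

**Lemma 3.1.** *We have $K=\ker(\mathsf s-1)$ and $K'=\ker(\mathsf s^*-1)$. The vectors $f_\psi$ with $\psi$ supported in $u>0$, respectively $u<0$, are dense in $K$, respectively $K'$. For $\tau\ge0$, we have $e^{i\tau\omega}K\subset K$ and $e^{-i\tau/\omega}K\subset K$.*

*Proof.* If $\psi$ is supported in $\pm u>0$, then
$$\tilde f_\psi(\sigma,n)=\pm\frac{i\,\Gamma(1+i\sigma)}{\sqrt{2\pi}}\,e^{\mp\pi\sigma/2}\int|u|^{-1-i\sigma}\psi(u,n)\,du .$$
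Hence $\mathsf jf_\psi=\delta^{\pm1/2}f_\psi$. In particular, $K\subset\ker(\mathsf s-1)$.

The group $\delta^{i\lambda}$ acts by dilations and so preserves $K$. The space $K+iK$ is dense, by the Reeh–Schlieder property. It is therefore a core for $\delta^{1/2}$, which gives $K=\ker(\mathsf s-1)$. The symplectic complement of this space is $\ker(\mathsf s^*-1)$. The same core argument gives the two density statements.

The first inclusion is clear. The unitary $f(\omega)\mapsto\omega^{-1}f(1/\omega)$ reverses $\sigma$ and commutes with $\mathsf j$. It thus exchanges $K$ with $K'$ and $\omega$ with $1/\omega$. This turns $e^{-i\tau\omega}K'\subset K'$ into the second inclusion. $\square$

Since $\delta$ has no eigenvectors, $K\cap K'=\{0\}$, and $\mathcal R(K)$ is a factor.

*Proof of Theorem 2.1.* Let $\mathcal F_z=\mathcal B(\mathcal H_P)\otimes\mathfrak A(V_+(z))$. The fields $\phi(g_{y_l,\alpha})$ commute with each other, so $V$ has a self-adjoint closure. By Lemma 3.1 and translation covariance, $V_\tau=e^{i\tau H_0}Ve^{-i\tau H_0}$ is affiliated with $\mathcal F_z$ for $\tau\ge T_z$. For $T'>T\ge T_z$, Trotter's formula gives
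$$U(T)^*U(T')=\operatorname*{s-lim}_{m\to\infty}\ e^{i\epsilon V_T}e^{i\epsilon V_{T+\epsilon}}\cdots e^{i\epsilon V_{T'-\epsilon}}\in\mathcal F_z,\qquad\epsilon=(T'-T)/m .$$
So (2.3) does not depend on $T$. Covariance follows from $e^{isH}U(T)=U(T+s)e^{isH_0}$.

For $z'\in V_+(z)$, use the same $T$ for both points. We have $\mathcal F_{z'}\subset\mathcal F_z$, and $\mathfrak A(V_-(z'))$ commutes with $\mathcal F_{z'}$ by Lemma 3.1 (Huygens' principle). This proves the remaining claims. $\square$

### 3.4. A reduction and four lemmas

To prove Theorem 2.2, we translate space so that $x=0$. Replacing $\chi(\varepsilon)$ by $e^{-is\varepsilon}\chi(\varepsilon)$ translates time. We may therefore take $z=(-R,0)$, with $R=\max_{l\le l_0}|y_l|+r_0+1$, so that $T_z=0$.

Finally, we multiply all one-photon wave functions by $e^{iR\omega}$. This moves the apex to the origin and adds a factor $e^{iR\omega}$ to (2.1). With this convention, which is in force until the end of Section 3.7 and in the appendix,
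$$\mathcal M:=\mathcal E_z=\mathcal B(\mathcal H_P)\otimes\mathcal R(K),\qquad\mathcal M'=1\otimes\mathcal R(K'),$$
and $g_{l,\tau}\in K^3$ for $l\le l_0$ and $\tau\ge0$.

By Theorem 2.1, the algebras $\mathcal M(t)$ decrease, and $\mathcal M(t)=\mathcal B(\mathcal H_P)\otimes\mathcal R(e^{it\omega}K)$ for $t\le0$. Their union is therefore strongly dense in $\mathcal B(\mathcal H)$. We normalize $\|\Psi\|=1$.

We shall use the following standard observation. If $\Phi$ has bounded energy and $C$ is $H$-bounded, then $t\mapsto C(t)\Phi$ is the continuous boundary value of a function holomorphic in the upper half-plane. Hence:

> **(RS)** A finite sum of functions $C'\,C(t)\Phi$, with $C'$ bounded and $C,\Phi$ as above, vanishes for all $t$ if it vanishes on a half-line.

**Lemma 3.2.** *Let $\Psi\neq0$ have bounded energy.*

*(i) $\mathcal M\Psi$ contains a core for $H$. In particular, $\Psi$ is cyclic for $\mathcal M$.*

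*(ii) If $A'\in\mathcal M'$ and $A'\Psi$ has bounded energy, then $A'\Psi\in\mathbb C\Psi$.*

The next lemma concerns the amplitudes for emission at all times, past and future. Put $\varepsilon_0=\inf\operatorname{spec}H$, $\varepsilon_1=\max\operatorname{supp}\chi$ and $\Lambda=\varepsilon_1-\varepsilon_0$.

**Lemma 3.3.** *Under (A1) and (A2), $\Psi\in\mathcal D(N^{1/2})$ satisfies (2.4) with some $\Theta_l\in L^1(\mathbb R;\mathcal H^3)$. These can be chosen so that*
$$\Xi_l(\tau)=\Theta_l(\tau)-i1_{\tau>0}\,d_l(\tau)\Psi,\qquad\Xi^0_l(\tau)=\Theta^0_l(\tau)-i1_{\tau>0}\,d_l(\tau)\Psi_0$$
*are related by*
$$\hat\Xi_l(\omega)=\chi(H+\omega)\,\hat\Xi^0_l(\omega). \tag{3.1}$$
*In particular, $\hat\Xi_l=0$ on $(\Lambda,\infty)$. Moreover, $\Psi\in\mathcal D(d\Gamma(\omega^{\pm1})^{1/2})$.*

The third lemma is a quantitative version of Driessler's argument for the vacuum [Dr]. It is related to the energy sum rules in [CF].

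**Lemma 3.4.** *Let $G\ge0$ be self-adjoint, with $e^{i\tau G}\mathcal Me^{-i\tau G}\subset\mathcal M$ for all $\tau\ge0$ or for all $\tau\le0$. Let $A\in\mathcal M$ and $A'\in\mathcal M'$ be self-adjoint unitaries with $A\Psi=A'\Psi$. If $\Psi\in\mathcal D(G^{1/2})$, then $A\Psi\in\mathcal D(G^{1/2})$.*

The last lemma says that a current carried by a line segment cannot be non-radiating. Its proof follows the classical theory of non-radiating sources [DW].

**Lemma 3.5.** *Let $\nu_l$ be compactly supported $\mathbb C^3$-valued distributions on $\mathbb R$, and let $Y_l(t)=\langle\nu_l,e^{-i\omega t}\rangle$. Suppose that*
$$\Pi_n\sum_lY_l(n\cdot y_l)=0\qquad\text{for all } n\in S^2 .$$
*If $y_m$ is resolved from $0$, then $\operatorname{supp}\nu_m\subset\{0\}$.*

### 3.5. A golden rule for the modular operator

Let $p\in\mathcal C_\Psi(\mathcal M)$ be a projection, and let $A=2p-1$. The state of $\Psi$ on $\mathcal M$ is invariant under conjugation by $A$, and $\Psi$ is cyclic. Hence $A'b\Psi:=bA\Psi$, $b\in\mathcal M$, defines a self-adjoint unitary $A'\in\mathcal M'$. We set
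$$\xi=A\Psi=A'\Psi,\qquad D=A'-A .$$
We have to show that $\xi\in\mathbb C\Psi$.

Let $e\in\mathcal M$ be the support projection of the state, i.e., the projection onto $\overline{\mathcal M'\Psi}$. It commutes with $A$ and $A'$. On $e\mathcal H$, the vector $\Psi$ is cyclic and separating for $e\mathcal Me$, whose commutant is $\mathcal M'e$. Let $S$, $J$, $\Delta$ be the associated modular objects. By the spectral theorem, we may identify
$$e\mathcal H=L^2(\Sigma,\mu),\qquad\Delta=\text{multiplication by } e^{2\pi\kappa(q)},\quad q\in\Sigma,$$
with $\mu$ finite and $\kappa$ real.

By Lemmas 3.1 and 3.3, Lemma 3.4 applies to $G=d\Gamma(\omega)$ and to $G=d\Gamma(1/\omega)$. Since $\omega+\omega^{-1}\ge2$, we obtain $\xi\in\mathcal D(N^{1/2})$. Consequently,
$$B(h):=a(\mathsf jh)\xi-A'a(\mathsf jh)\Psi$$
is a *Hilbert–Schmidt* operator from $\mathfrak h$ to $\mathcal H$.

The Mellin transform of the $\alpha$-th component of $g_{l,\tau}$ is $k_\sigma(\tau-n\cdot y_l)\,\Pi_ne_\alpha$, where
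$$k_\sigma(t)=\frac{i}{\sqrt{2\pi}}\int_0^\infty\omega^{1+i\sigma}\hat\varrho(\omega)\,e^{i\omega(R+t)}\,d\omega .$$
This function is jointly continuous in $(\sigma,t)$. Splitting the integral smoothly at $\omega\sim|t|^{-1}$ and integrating by parts, we find
$$|k_\sigma(t)|\le C(1+|t|)^{-2}\quad\text{locally uniformly in }\sigma,\qquad\int k_\sigma(t)\,dt=0. \tag{3.2}$$

Let $w_l(\tau)=eD\,\Xi_l(\tau)$. This is the sum of an integrable and a bounded function of $\tau$. Hence, for a.e. $q$, the functions $w_l(\tau)(q)$ and $(Jw_l(\tau))(q)$ are integrable against $(1+|\tau|)^{-2}d\tau$. For such $q$, which we suppress in the notation, we define
$$Z(\sigma,n)=\Pi_n\sum_l\int\Big[\overline{k_\sigma(\tau-n\cdot y_l)}\;Jw_l(\tau)+e^{\pi(\kappa-\sigma)}\,k_{-\sigma}(\tau-n\cdot y_l)\,w_l(\tau)\Big]d\tau. \tag{3.3}$$
By (3.2), $Z$ is continuous in $(\sigma,n)$.

**Proposition 3.6** (Golden rule). *The operator $B$ maps into $e\mathcal H$. Its kernel, defined by $B(h)=\int\tilde h(\sigma,n)\cdot B(\sigma,n)\,d\sigma\,dn$ with $B(\sigma,n)$ tangent to $S^2$, satisfies*
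$$2\sinh\big(\pi(\kappa-\sigma)\big)\,B(\sigma,n)=Z(\sigma,n)\qquad\text{for a.e. }(q,\sigma,n). \tag{3.4}$$
*Consequently, for a.e. $q$,*
$$Z(\kappa(q),n)=0\qquad\text{for all } n\in S^2. \tag{3.5}$$

*Proof.* **Step 1.** Let $\mathfrak h_0$ be the space of $f$ such that $\tilde f$ has compact support in $\sigma$. On $\mathfrak h_0$ we define the complex-linear maps
$$\phi_+(f)=a^*(f)+a(\mathsf sf),\qquad\phi_-(f)=a^*(f)+a(\mathsf s^*f).$$
They extend $\phi$ from $K\cap\mathfrak h_0$ and $K'\cap\mathfrak h_0$, respectively. Hence $A'\phi_+(f)\Psi=\phi_+(f)\xi$ and $A\phi_-(f)\Psi=\phi_-(f)\xi$. Put
$$X_+(f)=eD\phi_+(f)\Psi,\qquad X_-(f)=D\phi_-(f)\Psi .$$

For $f\in K\cap\mathfrak h_0$, we have $X_+(f)=e[\phi(f),A]\Psi$. Truncating $\phi(f)$ spectrally shows that $iX_+(f)$ is a limit of vectors $b\Psi$ with $b=b^*\in e\mathcal Me$. So $iX_+(f)$ is fixed by $S$. Likewise, for $f\in K'\cap\mathfrak h_0$, the vector $iX_-(f)=i[A',\phi(f)]\Psi$ lies in $e\mathcal H$ and is fixed by $S^*$. By linearity,
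$$SX_+(f)=-X_+(\mathsf sf),\qquad S^*X_-(f)=-X_-(\mathsf s^*f),\qquad f\in\mathfrak h_0. \tag{3.6}$$

**Step 2.** Let $r(f)=eD\,a(f)\Psi$ and $h=(\delta^{1/2}-\delta^{-1/2})f$. Then $\phi_+(f)-\phi_-(f)=a(\mathsf jh)$. Therefore
$$X_-(f)=A'\big(\phi_+(f)-a(\mathsf jh)\big)\Psi-\phi_-(f)\xi=B(h),\qquad X_+(f)=B(h)+r(\mathsf jh). \tag{3.7}$$
The vectors $h$ obtained in this way include all $h\in\mathfrak h_0$ whose Mellin transform vanishes near $\sigma=0$. They are dense, so $B$ maps into $e\mathcal H$.

Next, $\mathsf sf=\mathsf s^*\delta f$ and $(\mathsf s-\mathsf s^*)\mathsf sf=-\delta^{1/2}h$. Together with (3.6), this gives
$$X_+(\mathsf sf)=X_-(\mathsf s^*\delta f)-r(\delta^{1/2}h)=-S^*B(\delta h)-r(\delta^{1/2}h).$$
We insert this and (3.7) into the first identity of (3.6) and apply $J$. The result is
$$\Delta^{1/2}\big(B(h)+r(\mathsf jh)\big)=\Delta^{-1/2}B(\delta h)+Jr(\delta^{1/2}h). \tag{3.8}$$

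By Lemma 3.3, $r(h)=\int\overline{\tilde h(\sigma,n)}\cdot r(\sigma,n)\,d\sigma\,dn$, with
$$r(\sigma,n)=\Pi_n\sum_l\int k_\sigma(\tau-n\cdot y_l)\,eD\Theta_l(\tau)\,d\tau .$$
Read (3.8) pointwise in $q$, for a countable dense set of $h$. It says that
$$e^{\pi\kappa}\big(B(\sigma,n)-r(-\sigma,n)\big)=e^{-\pi\kappa+2\pi\sigma}B(\sigma,n)+e^{\pi\sigma}Jr(\sigma,n).$$
After multiplication by $e^{-\pi\sigma}$, this is (3.4), with $eD\Theta_l$ in place of $w_l$ in (3.3).

**Step 3.** The difference between $w_l$ and $eD\Theta_l$ does not contribute to (3.3). It is non-zero only for $l\le l_0$ and $\tau>0$. There $d_l(\tau)\in\mathcal M^3$, and the difference equals
$$w=-ie\,[d_l(\tau),A]\Psi .$$
This vector is fixed by $S$, so $Jw=e^{\pi\kappa}w$. On the other hand, $g_{l,\tau}\in K^3$ means that $k_{-\sigma}=-e^{\pi\sigma}\overline{k_\sigma}$ at the argument $\tau-n\cdot y_l$. The two terms in the integrand of (3.3) thus cancel. This proves (3.4).

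**Step 4.** Since $B$ is Hilbert–Schmidt, $\int|B(\sigma,n)|^2d\sigma\,dn<\infty$ for a.e. $q$. Suppose that $Z(\kappa(q),n_0)\ne0$ for such a $q$. By (3.4) and the continuity of $Z$, we would have $|B(\sigma,n)|\ge c\,|\sigma-\kappa(q)|^{-1}$ almost everywhere near $(\kappa(q),n_0)$, with $c>0$. This is not square integrable, and (3.5) follows. $\square$

### 3.6. The emission amplitudes are annihilated by $D$

**Proposition 3.7.** *If $y_m$ is resolved from $0$, then $\hat\varrho\,D\,\hat\Xi_m=0$ on $(0,\infty)$.*

*Proof.* Since $e$ commutes with $D$, it suffices to show that $\hat\varrho\,eD\,\hat\Xi_m$ and $\hat\varrho\,(1-e)\hat\Xi_m$ vanish on $(0,\infty)$.

**Step 1.** Fix $q$ outside a null set. Equation (3.5) reads
$$\Pi_n\sum_l(Y_l^++Y_l^-)(n\cdot y_l)=0,$$
where
$$Y_l^+(t)=\int k_{-\kappa}(\tau-t)\,w_l(\tau)\,d\tau,\qquad Y_l^-(t)=\int\overline{k_\kappa(\tau-t)}\;Jw_l(\tau)\,d\tau .$$
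These functions are continuous and polynomially bounded. Write $Y^\pm_l(t)=\int e^{-i\omega t}\nu_l^\pm(d\omega)$, with tempered distributions $\nu_l^\pm$. By Fubini's theorem, $\nu_l^+$ vanishes on $(-\infty,0)$, and
$$\nu_l^+=\frac{i}{\sqrt{2\pi}}\,\omega^{1-i\kappa}e^{iR\omega}\hat\varrho(\omega)\,\hat w_l(\omega)\qquad\text{on }(0,\infty).$$

By Lemma 3.3, applied to a countable dense set of test functions, $\operatorname{supp}\nu_l^+\subset[0,\Lambda]$ for a.e. $q$. The map $v\mapsto\overline{Jv}$ is a *linear* isometry of $L^2(\Sigma,\mu)$, so the same reasoning applies to $\overline{Y_l^-}$. It gives $\operatorname{supp}\nu_l^-\subset[-\Lambda,0]$.

Lemma 3.5, applied to $\nu_l=\nu_l^++\nu_l^-$, now shows that $\nu_m^+=0$ on $(0,\infty)$. This holds for a.e. $q$. Hence $\hat\varrho\,\hat w_m=\hat\varrho\,eD\,\hat\Xi_m=0$ on $(0,\infty)$.

**Step 2.** Let $f=f_\psi$, with $\psi$ supported in $u<0$. The operator $\phi(f)$ is $H$-bounded, and $e^{itH}\phi(f)e^{-itH}$ is affiliated with $\mathcal M'$ for $t\le0$. By (RS),
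$$(1-e)\,e^{itH}\phi(f)e^{-itH}\Psi=0\qquad\text{for all } t. \tag{3.9}$$

We use the Duhamel formula (A.1) and its adjoint. For $l\le l_0$ and $\tau\ge t$, the scalar products $\langle f,g_{l,\tau-t}\rangle$ are real. The integrals from $0$ to $t$ in the two formulas may therefore be extended to $+\infty$; they converge as in (3.2). We obtain
$$e^{itH}\phi(f)e^{-itH}\Psi=\sum_l\int\langle f,g_{l,\tau-t}\rangle\cdot\Xi_l(\tau)\,d\tau+a^*(f_t)\Psi+i\sum_l\int_0^\infty\langle g_{l,\tau-t},f\rangle\cdot d_l(\tau)\Psi\,d\tau .$$
The first term is a superposition of the functions $e^{-i\omega t}$, $\omega\ge0$. The other two are superpositions of $e^{i\omega t}$, $\omega\geq0$.

Integrating (3.9) against $\int\varphi(\omega)e^{i\omega t}d\omega$, with $\varphi\in C_0^\infty(0,\infty)$, thus retains only the first term. Choose $\psi(u,n)=\psi_0(u)v(n)$, with $v$ an arbitrary smooth tangent field and $\psi_0$ so narrow that $\hat\psi_0\ne0$ on $\operatorname{supp}\varphi$. After redefining $\varphi$, we find
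$$\Pi_n\sum_l\big\langle\varphi\,\hat\varrho\,(1-e)\hat\Xi_l,\ e^{-i\omega n\cdot y_l}\big\rangle=0$$
for all $n\in S^2$ and all $\varphi\in C_0^\infty(0,\infty)$. We take the scalar product with an arbitrary vector of $\mathcal H$ and apply Lemma 3.5. This gives $\varphi\,\hat\varrho\,(1-e)\hat\Xi_m=0$. $\square$

### 3.7. Proof of Theorem 2.2

**Case (a).** By Proposition 3.7, $\hat\varrho\,\hat w_l=0$ on $(0,\infty)$ for every $l$. For fixed $\sigma$, the bounded function
$$t\mapsto\int k_\sigma(\tau-t)\,w_l(\tau)\,d\tau$$
therefore has Fourier transform supported at the origin, and so is constant. Its mean over $[-T,T]$ tends to zero as $T\to\infty$, because $\int k_\sigma=0$. Hence it vanishes identically.

Both terms in (3.3) are thus zero, and (3.4) gives $B=0$. By (3.7),
$$A'\phi(f)\Psi=\phi(f)A'\Psi \tag{3.10}$$
for $f\in K'\cap\mathfrak h_0$. Since $\Psi,\xi\in\mathcal D(N^{1/2})$, this extends to all $f\in K'$.

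Let $f=f_\psi$, with $\psi$ supported in $u<0$. Both $A'$ and $\phi(f)$ commute with $\mathcal M$, so (3.10) remains true with $\Psi$ replaced by any vector of $\mathcal M\Psi$. The operator $\phi(f)$ is $H$-bounded and essentially self-adjoint on $\mathcal D(H)$. By Lemma 3.2(i), $\mathcal M\Psi$ is a core for it. Hence $A'$ commutes with $W(f)$.

These Weyl operators generate the factor $\mathcal M'$. Thus $A'=\pm1$ and $\xi=\pm\Psi$.

**Case (b).** Let the pulse come from $y_m$. Since $d_m=0$, formula (3.1) gives
$$\hat\Xi_m(\omega)=\hat\theta(\omega)\,\chi(H+\omega)\Psi_0 .$$
The zeros of $\hat\theta$ and $\hat\varrho$ are isolated. By Proposition 3.7 and continuity,
$$D\,\chi(H+\omega)\Psi_0=0\qquad\text{for all }\omega>0. \tag{3.11}$$

For $\eta\in\mathcal H$, let $\nu$ be the restriction of the measure $\langle D\eta,1_{d\varepsilon}(H)\Psi_0\rangle$ to $[\varepsilon_0,\varepsilon_1]$. By (3.11), the function $\omega\mapsto\int\chi(\varepsilon+\omega)\,\nu(d\varepsilon)$ vanishes for $\omega>0$. If $\nu\ne0$, Titchmarsh's theorem of supports [Hö, Thm. 4.3.3] says that the largest point of its support is $\varepsilon_1-\min\operatorname{supp}\nu$. So $\nu$ is concentrated at $\varepsilon_1$, where $\chi$ vanishes. Writing $\Psi_t=e^{-itH}\Psi$, we conclude that
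$$A\Psi_t=A'\Psi_t\qquad\text{for all } t\in\mathbb R .$$

For $\tau\ge0$, the operators $A(\tau)$ and $A'$ commute. Therefore
$$\langle\xi,e^{i\tau H}\xi\rangle=\langle A'\Psi,A(\tau)\Psi_{-\tau}\rangle=\langle A(\tau)\Psi,A'\Psi_{-\tau}\rangle=\langle\Psi,e^{i\tau H}Ae^{-i\tau H}Ae^{i\tau H}\Psi\rangle .$$
For $\tau\le0$, the operators $A'(\tau)$ and $A$ commute. Exchanging the roles of $A$ and $A'$ shows that the two outer expressions agree in this case, too.

The right side extends holomorphically to $\operatorname{Im}\tau<0$, with the bound $e^{(2\varepsilon_1-\varepsilon_0)|\operatorname{Im}\tau|}$. By the Paley–Wiener theorem, the spectral measure of $\xi$ is supported in $[\varepsilon_0,2\varepsilon_1-\varepsilon_0]$. Lemma 3.2(ii) now gives $\xi\in\mathbb C\Psi$.

In both cases $p\Psi=\frac12(\Psi+\xi)$ is a multiple of $\Psi$. It therefore equals $0$ or $\Psi$. $\square$

### 3.8. Proof of Theorem 2.3

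**Step 1: the branching vectors form an $F_\sigma$.** By (2.3), $\mathcal E_z=U_z\mathcal NU_z^*$, where $\mathcal N=\mathcal B(\mathcal H_P)\otimes\mathfrak A(V_+(0))$ and $U_z$ is a strongly continuous family of unitaries.

Let $(\eta_i)$ be dense in $\mathcal H$. Let $F_{i,m}$ be the set of unit vectors $\Psi$ for which there are $|z|\le m$ and a self-adjoint contraction $b\in\mathcal N$ such that, with $\Phi=U_z^*\Psi$,
$$b\in\mathcal C_\Phi(\mathcal N),\qquad\big|\big\langle\eta_i,(1-|\Phi\rangle\langle\Phi|)\,b\Phi\big\rangle\big|\ge1/m .$$
By the spectral theorem, $\bigcup_{i,m}F_{i,m}$ is exactly the set of unit vectors that branch somewhere.

Each $F_{i,m}$ is closed. Indeed, given a norm-convergent sequence in $F_{i,m}$, we pass to a subsequence along which the points $z$ converge and the operators $b$ converge weakly. Both conditions persist in the limit.

**Step 2: the non-branching vectors are dense.** The vectors $\int\theta(\tau)\cdot e^{i\tau\omega}g_y\,d\tau$, with $y\in\mathbb R^3$ and $\theta\in C_0(\mathbb R;\mathbb C^3)$ of compact support, span a dense subspace of $\mathfrak h$. Indeed, a vector orthogonal to them is orthogonal to all $g_{y,\alpha}$, and so vanishes, because $\hat\varrho\ne0$ a.e. Finite sums $\Phi=\sum_iv_i\otimes W(h_i)\Omega$, with $h_i$ in this subspace, are dense in $\mathcal H$ and satisfy (A1).

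Given such a $\Phi$, we add arbitrarily weak pulses from three new points $x_1,x_2,x_3$, and call the result $\Psi_0$. We choose the new points generically, so that no three source points including a new one are collinear, and no four source points including two new ones are coplanar.

We claim that, for every $x$, at least one $x_i$ is resolved from $x$. Suppose that neither $x_1$ nor $x_2$ is. Then $x$ lies on lines $\overline{x_1y}$ and $\overline{x_2y'}$, for source points $y\notin\{x,x_1\}$ and $y'\notin\{x,x_2\}$. Since these lines meet in $x$, genericity forces $y=x_2$ or $y'=x_1$. Thus $x\in\overline{x_1x_2}$. If none of the three points were resolved, $x$ would lie on all three sides of the triangle $x_1x_2x_3$, which is impossible.

By Theorem 2.2(b), every non-zero vector $\chi(H)\Psi_0$ branches nowhere. These vectors are dense in $\mathcal H$. If we restrict $\chi$ to $C_0^\infty(-\infty,\varepsilon)$, they are dense in $\operatorname{Ran}1_{(-\infty,\varepsilon)}(H)$. Together with Step 1, this proves the theorem. $\square$

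## Appendix A. Proofs of the auxiliary lemmas

### A.1. Proof of Lemma 3.2

(i) Let $\eta$ be orthogonal to $(H+i)(\mathcal M\Psi\cap\mathcal D(H))$. For $b\in\bigcup_s\mathcal M(s)$ and $\varphi\in C_0^\infty(\mathbb R)$, put $b_\varphi=\int\varphi(t)\,b(t)\,dt$. The operator
$$C=(H+i)b_\varphi=b_\varphi(H+i)+ib_{\varphi'}$$
is $H$-bounded, and $b_\varphi(t)\in\mathcal M$ for large $t$. Hence $\langle\eta,C(t)\Psi\rangle=0$ for large $t$, and by (RS) also for $t=0$.

By Kaplansky's density theorem, $\langle\eta,(H+i)b_\varphi\Psi\rangle=0$ for all $b\in\mathcal B(\mathcal H)$. Take $b=|\zeta\rangle\langle\Psi|$ with $\zeta\in\mathcal D(H)$, and let $\varphi$ approach the Dirac measure at $0$. We find $\eta\perp(H+i)\zeta$, so $\eta=0$.

(ii) For $b\in\bigcup_s\mathcal M(s)$, the vector $A'b(t)\Psi-b(t)A'\Psi$ vanishes for large $t$. By (RS), it vanishes at $t=0$. By density, $A'b\Psi=bA'\Psi$ for all $b\in\mathcal B(\mathcal H)$. Now take for $b$ the projection onto $\Psi^\perp$. $\square$

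### A.2. Proof of Lemma 3.3

The canonical commutation relations give the Duhamel formula
$$e^{itH}a(f)e^{-itH}=a(f_t)-i\sum_l\int_0^t\langle f_t,g_{l,\tau}\rangle\cdot d_l(\tau)\,d\tau. \tag{A.1}$$
It holds first on $\mathcal D(H)$, for $f\in\mathcal D(\omega)\cap\mathcal D(\omega^{-1/2})$. The last term is a bounded operator, and $\mathcal D(H)$ is a core for $a(f_t)$. So (A.1) extends to $\mathcal D(N^{1/2})$. Summing over an orthonormal basis shows that $e^{-itH}$ preserves $\mathcal D(N^{1/2})$. Then (A.1) holds there for all $f\in\mathfrak h$.

Apply (A.1) to $\Psi_0$ and shift $\tau$ by $t$. We find that $e^{-itH}\Psi_0$ satisfies (2.4), with
$$\Theta^t_l(\tau)=e^{-itH}\,\Xi^0_l(\tau+t)+i1_{\tau>0}\,d_l(\tau)e^{-itH}\Psi_0,\qquad\|\Theta_l^t\|_{L^1}\le C(1+|t|).$$
Write $\chi(H)=\int\varphi(t)e^{-itH}dt$ with a Schwartz function $\varphi$, and put $\Theta_l=\int\varphi(t)\Theta^t_l\,dt$. Then (2.4) holds for $\Psi$, and
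$$\Xi_l(\tau)=\int\varphi(t)\,e^{-itH}\,\Xi^0_l(\tau+t)\,dt .$$
Taking Fourier transforms gives (3.1). The operator $\chi(H+\omega)$ vanishes for $\omega>\Lambda$.

Finally, (2.4) shows that the kernel $a(\omega,n)\Psi$ has norm at most $C\omega^{3/2}|\hat\varrho(\omega)|$. Hence $\int\omega^{\pm1}\|a(\omega,n)\Psi\|^2\,d\omega\,dn<\infty$. $\square$

### A.3. Proof of Lemma 3.4

Let $\xi=A\Psi$ and $U=e^{i\tau G}$, with $\tau$ of the admissible sign. The self-adjoint operators $A'$ and $UAU^*$ commute, so $\langle\xi,UAU^*\Psi\rangle$ is real. Since $A\xi=\Psi$,
$$\langle\xi,UAU^*\Psi\rangle=\langle\xi,U\xi\rangle+\langle\Psi,(U^*-1)\Psi\rangle+\langle(U^*-1)\xi,\,A(U^*-1)\Psi\rangle .$$
Taking imaginary parts, we obtain
$$\big|\operatorname{Im}\langle\xi,U\xi\rangle-\operatorname{Im}\langle\Psi,U\Psi\rangle\big|\le\|(U-1)\xi\|\,\|(U-1)\Psi\|. \tag{A.2}$$
Both sides are even in $\tau$, so (A.2) holds for all $\tau$.

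Let $m$ be the spectral measure of $G$ in $\xi$, and put $E_0=\|G^{1/2}\Psi\|^2$. The function
$$F(\lambda)=\int\arctan(\varepsilon/\lambda)\,m(d\varepsilon),\qquad\lambda>0,$$
decreases to $0$. For $\varepsilon\ge0$, we have
$$\int_0^\infty e^{-\lambda\tau}\sin(\tau\varepsilon)\,d\tau=\frac{\varepsilon}{\lambda^2+\varepsilon^2},$$
$$\int_0^\infty e^{-\lambda\tau}|e^{i\tau\varepsilon}-1|^2\,d\tau=\frac{2\varepsilon^2}{\lambda(\lambda^2+\varepsilon^2)}\le\min\Big\{\frac2\lambda\arctan\frac\varepsilon\lambda,\ \frac{\varepsilon}{\lambda^2}\Big\}.$$
Integrate (A.2) against $e^{-\lambda\tau}d\tau$ and use the Cauchy–Schwarz inequality. This gives
$$-F'(\lambda)\le E_0\lambda^{-2}+\big(2E_0F(\lambda)\big)^{1/2}\lambda^{-3/2}.$$
Integrating from $\lambda$ to $\infty$, and using that $F$ decreases, we find
$$\lambda F(\lambda)\le E_0+2\big(2E_0\,\lambda F(\lambda)\big)^{1/2}.$$
Thus $\lambda F(\lambda)$ is bounded. By monotone convergence, $\int\varepsilon\,m(d\varepsilon)=\lim_{\lambda\to\infty}\lambda F(\lambda)<\infty$. $\square$

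### A.4. Proof of Lemma 3.5

Let $I$ be the sum over $l$ of the images of $\nu_l$ under the maps $\omega\mapsto\omega y_l$. It is a compactly supported $\mathbb C^3$-valued distribution on $\mathbb R^3$, carried by the set $\mathcal L=\bigcup_l\mathbb Ry_l$. Its Fourier transform is $\hat I(k)=\sum_lY_l(k\cdot y_l)$.

By hypothesis, the entire function $k\times\hat I(k)$ vanishes on $S^2$. It therefore vanishes on the connected complex quadric $k\cdot k=1$, and is divisible by $k\cdot k-1$. By [Hö, Thm. 7.3.2], there is a compactly supported distribution $Q$ with
$$(\nabla^2+1)\,Q=\operatorname{curl}I .$$
On the connected set $\mathbb R^3\setminus\mathcal L$, the distribution $Q$ is real analytic, and it vanishes near infinity. So $\operatorname{supp}Q\subset\mathcal L$.

Let $\omega_0\ne0$. Since $y_m$ is resolved from $0$, the set $\mathcal L$ coincides near $\omega_0y_m$ with the line $\mathbb Ry_m$, and only $\nu_m$ contributes to $I$ there. Locally, $Q$ is a finite sum of transverse derivatives of distributions on this line [Hö, Thm. 2.3.5].

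If $Q$ does not vanish near this point, then $(\nabla^2+1)Q$ has transverse order at least $2$. But $\operatorname{curl}I$ has transverse order at most $1$. Hence $Q=0$, and so $\operatorname{curl}I=0$, near $\omega_0y_m$.

The terms of transverse order one in $\operatorname{curl}I$ now give $v\times\nu_m=0$ near $\omega_0$, for every vector $v\perp y_m$. Thus $\nu_m=0$ near $\omega_0$. $\square$
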